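\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\let\eps\varepsilon
\def\ex{\mathrm{ex}}

\title[Partial tilings by partite hypergraphs]{The extremal function for partial tilings by partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $k$-partite $k$-uniform hypergraph $F$, let $T_F(\beta)$ be the edge density that forces $\beta n$ vertex-disjoint copies of $F$ on $n$ vertices. For complete bipartite graphs, Grosu and Hladk\'y showed that $T_F$ is the maximum of two polynomials. We find the slope of $T_F$ at zero for every $F$, and show that no effective description of the whole function exists. Already for $k=3$, it is undecidable whether two such functions agree near zero, and one function can have infinitely many phase transitions. Moreover, every Tur\'an density of a finite family of hypergraphs occurs in an exact formula for some $T_F$.
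\end{abstract}
\maketitle

\section{Introduction}
The Tur\'an number $\ex(n,F)$ of a $k$-uniform hypergraph (\emph{$k$-graph}) $F$ is the largest number of edges in an $n$-vertex $k$-graph with no copy of $F$. The limit $\pi(F)$ of $\ex(n,F)/\binom nk$ is the \emph{Tur\'an density}, and the same definitions apply to families. For graphs, $\pi$ is given by the Erd\H os--Stone Theorem. For $k\ge3$ it is unknown even for the tetrahedron $K_4^3$. One class is easy in every uniformity: by a theorem of Erd\H os~\cite{E}, $\pi(F)=0$ whenever $F$ is $k$-partite.

In the tiling version of the problem one forbids $\ell$ vertex-disjoint copies of $F$. We write $\ex(n,\ell\times F)$ for the resulting maximum and put
$$T_F(\beta):=\limsup_{n\to\infty}\ \ex(n,\lceil\beta n\rceil\times F)\Big/\binom nk\;.$$
Erd\H os and Gallai~\cite{EG} solved the case $F=K_2$. Grosu and Hladk\'y~\cite{GH} extended their result, asymptotically, as follows.

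\begin{theorem}[Grosu--Hladk\'y]\label{thm:GH}
If $s\le t$ and $0<\beta<1/(s+t)$, then
$$T_{K_{s,t}}(\beta)=\max\left\{1-(1-s\beta)^2,\ (s+t)^2\beta^2\right\}\;.$$
\end{theorem}

The function $T_F$ was found for $K_3$ by Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP}, and for $K_4$ by Hou, Hu, Liu and Zhang~\cite{HHLZ}. When $F$ is a single $k$-edge, the problem is the asymptotic form of the Erd\H os Matching Conjecture, recently proved by Chi, Sun and Wang~\cite{CSW}. In all these cases $T_F$ consists of finitely many polynomial pieces. Each piece comes from a \emph{block construction}: the vertices are split into a bounded number of blocks, and whether a set is an edge depends only on how many vertices it has in each block.

Lang~\cite{L} conjectured an answer of this kind for all $k$-partite $k$-graphs, with $k$ candidate constructions. It holds in parts of the range for certain $F$, by work of Hou, Hu, Li, Liu, Yang and Zhang~\cite{HHLLYZ}. Chen, Liu, Sun and Wang~\cite{CLSW} refuted the conjecture with a six-vertex tree, for which a different block construction is extremal. This leaves the question of what the correct extension of Theorem~\ref{thm:GH} to partite hypergraphs is.

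Our main result says that there is no effective one, even for $k=3$.

\begin{theorem}\label{thm:undec}
There is no algorithm which, given two $3$-partite $3$-graphs $F$ and $F'$, decides whether $T_F$ and $T_{F'}$ agree on some interval $(0,\beta_0)$.
\end{theorem}

The qualitative picture also fails.

\begin{theorem}\label{thm:phases}
There is a $3$-partite $3$-graph $F$ such that every interval $(0,\beta_0)$ contains infinitely many points at which $T_F$ is not differentiable.
\end{theorem}

In a block construction, the asymptotic size of a largest $F$-tiling is the value of a linear program in the block sizes. The best density attainable with $b$ blocks is therefore a semialgebraic function of $\beta$, and has finitely many singular points. So for the $F$ of Theorem~\ref{thm:phases}, no bounded number of blocks suffices.

The reason behind both theorems is that tiling problems for partite hypergraphs contain non-degenerate Tur\'an problems. To state this we need some definitions. A \emph{weighting} $w$ is a probability distribution on the vertices. For a $j$-graph $H$ let $\lambda(H,w):=j!\sum_{e\in H}\prod_{u\in e}w_u$, the probability that $j$ independent random vertices form an edge. A \emph{mixed hypergraph} $M$ has edges of sizes $2,\dots,k$, and $M^{(j)}$ is its $j$-uniform part. It is \emph{$k$-partite} if its vertices can be $k$-coloured with no colour repeated in an edge. A \emph{homomorphism} maps each edge onto an edge of the same size, and $M$ is \emph{$\mathcal P$-free} if no member of $\mathcal P$ has a homomorphism to $M$. Put
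$$c_j=c_j(x):=\binom kjx^j(1-x)^{k-j}\;,\qquad
\Lambda_{\mathcal P}(x):=\sup_{M,w}\ \sum_{j=2}^kc_j\lambda(M^{(j)},w)\;,$$
where $M$ ranges over $\mathcal P$-free mixed hypergraphs. This is a weighted form of the non-uniform Tur\'an density of Johnston and Lu~\cite{JL}.

\begin{theorem}\label{thm:real}
Let $k\ge3$, and let $\mathcal P$ be a finite nonempty family of $k$-partite mixed hypergraphs, each having an edge. Then there are a $k$-partite $k$-graph $F$ and an integer $\sigma$ such that for all sufficiently small $\beta>0$,
$$T_F(\beta)=c_1(x)+\Lambda_{\mathcal P}(x)\;,\qquad x=\sigma\beta\;.$$
\end{theorem}

Any finite family $\mathcal P$ of $r$-graphs qualifies once $k$ is large. Since $\pi(\mathcal P)$ is the supremum of $\lambda(H,w)$ over $\mathcal P$-free $r$-graphs $H$, the formula becomes
$$T_F(\beta)=1-(1-x)^k-\bigl(1-\pi(\mathcal P)\bigr)\binom krx^r(1-x)^{k-r}\;.$$
By~\cite{LP}, the values of $T_F$ at rational points can thus have arbitrarily large algebraic degree. For the tetrahedron, the proof gives a $4$-partite $4$-graph $F$ on $68$ vertices with
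$$T_F(\beta)=1-(1-5\beta)^4-4\bigl(1-\pi(K_4^3)\bigr)(5\beta)^3(1-5\beta)$$
for small $\beta$. Finding one such value is equivalent to finding $\pi(K_4^3)$.

On the positive side, the leading term can be described for every $F$. A \emph{crosscut} of $F$ is a set $S$ that meets every edge exactly once, a notion going back to Frankl and F\"uredi~\cite{FF}. Its \emph{link} is the $(k-1)$-graph $L_S:=\{e\setminus S:e\in F\}$. Let $\pi_s$ be the Tur\'an density of the family $\{L_S:|S|\le s\}$, with $\pi_s=1$ if this family is empty. Set $\kappa(F):=\max_{s\ge1}s\pi_{s-1}$. This is finite, because a colour class is a crosscut with a $(k-1)$-partite link.

\begin{theorem}\label{thm:slope}
Let $k\ge3$, and let $F$ be a $k$-partite $k$-graph with no isolated vertices. For every $\gamma>0$ there are $\delta>0$ and $\ell_0$ such that for $\ell_0\le\ell\le\delta n$,
$$(\kappa(F)-\gamma)\,\ell\binom{n-1}{k-1}\le\ex(n,\ell\times F)\le(\kappa(F)+\gamma)\,\ell\binom{n-1}{k-1}+\ex(n,F)\;.$$
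In particular, $T_F(\beta)=k\kappa(F)\beta+o(\beta)$ as $\beta\to0$.
\end{theorem}

For $k=3$ all links are $3$-colourable graphs. Hence $\kappa(F)=\max\{s,s'/2\}$, where $s$ is the least size of a crosscut and $s'$ is the least size of a crosscut with bipartite link.

The hypergraphs that we construct are not complete. We do not settle Lang's conjecture for complete $k$-partite $k$-graphs.

\medskip
A \emph{split $k$-graph} is a $k$-graph with a vertex partition $X\cup Z$ such that every edge meets $X$. Homomorphisms and copies of split $k$-graphs must preserve both parts. For a family $\mathcal B$ of split $k$-graphs, let $\Phi_{\mathcal B}(x)$ be the supremum of $\lambda(G,w)$ over $\mathcal B$-free split $k$-graphs $G$ and weightings with $w(X)=x$. This function is $k$-Lipschitz. The \emph{$t$-blow-up} of a hypergraph replaces each vertex by $t$ clones. We write $D:=\binom{n-1}{k-1}$.

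\section{Tools for the proofs of the main results}

We begin with the theorem of Erd\H os~\cite{E} and the supersaturation theorem of Erd\H os and Simonovits~\cite{ES}.

\begin{lemma}\label{lem:erdos}
If $F$ is a $k$-partite $k$-graph, then $\ex(n,F)=o(n^k)$. For every finite family $\mathcal L$ of $r$-graphs and every $\eta>0$ there is $\gamma>0$ such that, for large $n$, every $n$-vertex $r$-graph of density at least $\pi(\mathcal L)+\eta$ contains $\gamma n^{v(L)}$ labelled copies of some $L\in\mathcal L$.
\end{lemma}

\begin{lemma}\label{lem:split}
Fix a finite family $\mathcal B$ of split $k$-graphs, $\gamma>0$ and $t$. For large $n$, every $n$-vertex split $k$-graph $G$ of density at least $\Phi_{\mathcal B}(|X|/n)+\gamma$ contains the $t$-blow-up of a member of $\mathcal B$.
\end{lemma}
\begin{proof}
Choose $N$ vertices at random, where $N$ is a large constant. With probability at least $\gamma/2$ they induce density at least $\Phi_{\mathcal B}(|X|/n)+\gamma/2$. With probability at least $1-\gamma/4$, the proportion of them in $X$ is within $\gamma/(4k)$ of $|X|/n$. A set with both properties is not $\mathcal B$-free. Thus $G$ contains $\Omega(n^N)$ copies of a fixed $N$-vertex split $k$-graph $G_0$ that is not $\mathcal B$-free.

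Partition $V(G)$ at random into classes indexed by $V(G_0)$. For some outcome, $\Omega(n^N)$ copies respect the partition. Erd\H os's theorem, applied to the $N$-graph of these copies, gives an arbitrarily large blow-up of $G_0$. It contains the required blow-up.
\end{proof}

The next lemma builds copies of $F$ on vertices of large degree.

\begin{lemma}\label{lem:greedy}
Let $F$ be a $k$-graph without isolated vertices, $\mathcal S$ a family of its crosscuts, and $\eta>0$. There is $C$ such that the following holds for large $n$. Let $G$ be an $n$-vertex $k$-graph and $W$ a set of at most $\eta n/(2k)$ vertices. Suppose $C$ given vertices of $W$ have degree at least $(\pi(\{L_S:S\in\mathcal S\})+\eta)D$. Then $G$ has a copy of $F$ in which some $S\in\mathcal S$ lies among the given vertices and all other vertices lie outside $W$.
\end{lemma}
\begin{proof}
At most $\eta D/2$ edges through a given vertex contain a second vertex of $W$. By Lemma~\ref{lem:erdos}, the link of that vertex contains $\gamma n^{v(L_S)}$ labelled copies of some $L_S$ outside $W$. If $C$ is large, some labelled copy of some $L_S$ is shared by $|S|$ of the given vertices. Together they contain $F$.
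\end{proof}

We use the symmetrization argument of Motzkin and Straus~\cite{MS} in the following form. It is proved by moving weight between two variables.

\begin{fact}\label{fact:MS}
Maximize a multilinear polynomial over nonnegative vectors with a prescribed sum on each class of a partition of the variables. Take a maximizer of minimal support and discard the variables equal to zero. Then any two remaining variables of the same class have equal partial derivatives and occur together in a remaining monomial.
\end{fact}

\begin{lemma}\label{lem:AES}
For all $q\ge2$ and $C$ there is $\delta>0$ with the following property. Let $\Gamma$ be a $K_{q+1}$-free graph with a positive weighting in which every neighbourhood has weight at least $1-1/q-\delta$. Then $\Gamma$ has a $q$-partition $V_1,\dots,V_q$ such that, for every set $Y$ of at most $C$ vertices, each $V_i$ contains a vertex adjacent to all of $Y\setminus V_i$.
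\end{lemma}
\begin{proof}
By the Andr\'asfai--Erd\H os--S\'os Theorem~\cite{AES}, a $K_{q+1}$-free $n$-vertex graph of minimum degree greater than $\frac{3q-4}{3q-1}n$ is $q$-partite. Apply it after cloning the vertices of $\Gamma$ in proportion to their weights. Each part has weight at most $1/q+\delta$, hence at least $1/q-q\delta$. So the non-neighbours of a vertex outside its own part have weight at most $(q+1)\delta$, and the claim follows.
\end{proof}

The next statement is the theorem of Bollob\'as~\cite{Bo} on edges and triangles.

\begin{lemma}\label{lem:Bol}
Let $\Gamma$ be a weighted graph, let $p=\lambda(\Gamma,w)$, and let $\tau$ be the probability that three independent random vertices form a triangle. Put $I:=\{0\}\cup\{1/r:r\in\mathbb N\}$. For all $a,b\ge0$,
$$ap-b\tau\le\max_{t\in I}\bigl(a(1-t)-b(1-t)(1-2t)\bigr)\;.$$
\end{lemma}

Finally, call a set $\mathcal W$ of $s\times s$ binary arrays \emph{unavoidable} if every array $\omega:\mathbb Z^2\to\{0,1\}$ contains one of them on consecutive rows and columns. We need Berger's theorem on the domino problem~\cite{Be} in its usual two-letter form, which is obtained by coding each Wang tile as a binary square with a frame of ones.

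\begin{lemma}\label{lem:Berger}
No algorithm decides, given $s$ and $\mathcal W$, whether $\mathcal W$ is unavoidable.
\end{lemma}

\section{The proofs}

Lemma~\ref{lem:main} below turns a Tur\'an problem for split hypergraphs into a tiling problem. We prove it first, and then deduce Theorems~\ref{thm:real}, \ref{thm:phases} and~\ref{thm:undec}. The proof of Theorem~\ref{thm:slope} comes last.

A split $k$-graph $B$ without isolated vertices is a \emph{gadget} if
\begin{itemize}
\item $B$ is $k$-partite, with a colouring in which exactly one vertex of $Z$ has colour $1$, and
\item every vertex of $X$ lies in an edge that contains no other vertex of $X$.
\end{itemize}
A gadget is \emph{ordinary} if some edge has at least two vertices in $X$. Let $\Delta$ be the split $3$-graph with $X=\{u_1,u_2,u_3\}$, $Z=\{z_1,z_2,z_3\}$ and edges $u_1z_2z_3$, $z_1u_2z_3$, $z_1z_2u_3$. It is a gadget, coloured by the indices, and it is not ordinary.

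\begin{lemma}\label{lem:main}
Let $\mathcal B$ be a finite nonempty family of gadgets, let $\sigma_0:=\sum_{B\in\mathcal B}(|X(B)|+1)$, and let $\sigma$ be an integer. Suppose that either
\begin{enumerate}
\item[(a)] all members of $\mathcal B$ are ordinary and $\sigma\ge\sigma_0$, or
\item[(b)] $k=3$, $\Delta\in\mathcal B$, all other members are ordinary, and $\sigma\ge2\sigma_0$.
\end{enumerate}
Then one can construct a $k$-partite $k$-graph $F$ with $T_F(\beta)=\Phi_{\mathcal B}(\sigma\beta)$ for all sufficiently small $\beta>0$.
\end{lemma}
\begin{proof}
Choose integers $\sigma_B>|X(B)|$ with sum $\sigma$. In case (b), take $\sigma_B=|X(B)|+1$ for all $B\ne\Delta$. Let the first colour class of $B$ be $U\cup\{v\}$, where $U\subseteq X$ and $v\in Z$. Obtain $F_B$ from $B$ by replacing $v$ with $\sigma_B-|U|$ clones and every other vertex of $Z$ with $\sigma_B$ clones. The first colour class of $F_B$ has size $\sigma_B$. Let $F$ be the disjoint union of all the $F_B$. Put $m:=v(F)$, $\ell:=\lceil\beta n\rceil$, $x:=\sigma\beta$ and $\Phi:=\Phi_{\mathcal B}$.

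\emph{Lower bound.} Let $G$ be a $\mathcal B$-free split $k$-graph. Suppose that a copy of the $k$-graph $F_B$ in $G$ has fewer than $\sigma_B$ vertices in $X(G)$. For each vertex of $Z(B)\setminus\{v\}$ we can choose a clone that lies in $Z(G)$. Every $u\in U$ forms an edge with chosen clones, so $u$ lies in $X(G)$. Consequently some clone of $v$ lies in $Z(G)$, and we choose it too. Now every vertex of $X(B)$ forms an edge with chosen clones, and so lies in $X(G)$. We have found a homomorphism from $B$ to $G$, a contradiction.

Thus every copy of $F$ has at least $\sigma$ vertices in $X(G)$. Cloning vertices preserves $\mathcal B$-freeness, so we may take $G$ with $n$ vertices, $|X(G)|=\sigma\ell-1$ and density $\Phi(x)-o(1)$. Hence $T_F(\beta)\ge\Phi(x)$.

\emph{Upper bound.} Put $\varphi:=1$ in case (a) and $\varphi:=1/2$ in case (b). Giving all vertices of $X$ the same complete, respectively complete bipartite, link on $Z$ shows that $\Phi\ge\varphi c_1$. Rescaling the weights on $X$ and on $Z$ shows that $\Phi/c_1$ is nondecreasing, because each edge has at least one vertex in $X$ and at most $k-1$ in $Z$. For $0\le x'\le x\le1/(2k)$ it follows that
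\begin{equation}\label{eq:growth}
\Phi(x)-\Phi(x')\ge\varphi\bigl(c_1(x)-c_1(x')\bigr)\ge k\varphi(1-2kx)(x-x')\;.
\end{equation}

Let $G$ be an $n$-vertex $k$-graph without $\ell$ disjoint copies of $F$. Put $\eta:=1/(4m)$, and let $X$ be the set of vertices of degree at least $\eta D$. Let $C$ be large enough for all the applications of Lemma~\ref{lem:greedy} below. Each of them avoids at most $2m\ell+O(1)$ vertices, which is allowed since $\beta$ is small.

The first colour class of $F$ is a crosscut of size $\sigma$ whose link has Tur\'an density $0$. Any $\sigma\ell+C$ vertices of $X$ would therefore give $\ell$ disjoint copies of $F$, found one by one. So $|X|<\sigma\ell+C$.

Call a copy of $F$ \emph{cheap} if the degrees of its vertices in $G$ sum to at most $(\sigma\varphi-\frac14)D$. Take a maximal family of disjoint cheap copies. Let $h<\ell$ be their number and $W$ the set of their vertices. Extending this family by Lemma~\ref{lem:greedy} gives
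\begin{equation}\label{eq:X}
|X\setminus W|\le\sigma(\ell-h)+C\;.
\end{equation}

We claim that fewer than $C$ vertices outside $W$ have degree above $(\varphi+\eta)D$. In case (a) there are none. In case (b), the set $X(\Delta)$ and the first colour classes of the other components form a crosscut of size $\sigma_0-1\le\sigma/2-1$. Its link is $3$-chromatic and so has Tur\'an density $1/2$. If the claim failed, Lemma~\ref{lem:greedy} would give a copy of $F$ outside $W$ with degree sum at most $(\sigma/2-1+m\eta)D$. That copy would be cheap, which proves the claim. Add these few vertices to $W$.

A copy of $F$ outside $W$ with at most $\sigma-1$ vertices in $X$ would now have degree sum at most $((\sigma-1)\varphi+m\eta)D$, and would be cheap. So there is no such copy. In particular, only $o(n^k)$ edges avoid $X\cup W$.

Let $G'$ consist of the edges that avoid $W$ and meet $X$. Regard it as a split $k$-graph on $V(G)$ with first part $X\setminus W$. Suppose its density is at least $\Phi(|X\setminus W|/n)+\gamma$ for a fixed $\gamma>0$. By Lemma~\ref{lem:split}, it contains some $F_B$ with only $|X(B)|<\sigma_B$ vertices in $X$. Also $|X\setminus W|=\Omega(n)$, so Lemma~\ref{lem:greedy} supplies each other component $F_{B'}$ using $\sigma_{B'}$ vertices of $X$. This gives a copy of $F$ of the kind just excluded.

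Hence $G'$ has density at most $\Phi(|X\setminus W|/n)+o(1)$. By \eqref{eq:X} and \eqref{eq:growth},
\begin{align*}
e(G)&\le\Phi\Bigl(x-\frac{\sigma h}n\Bigr)\binom nk+h\Bigl(\sigma\varphi-\frac14\Bigr)D+o(n^k)\\
&\le\Phi(x)\binom nk+h\Bigl(2kx\sigma\varphi-\frac14\Bigr)D+o(n^k)\;.
\end{align*}
The middle term is nonpositive for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $P\in\mathcal P$ fix a $k$-colouring, with first class $U$. We define a gadget $B_P$ with $X=V(P)$. Add a vertex $v$. For each set $A$ that is an edge of $P$ or a single vertex of $P$, form an edge as follows: start with $A$, add $v$ if $A\cap U=\emptyset$, and pad to size $k$ with new vertices used in no other edge. Then $B_P$ is an ordinary gadget with first colour class $U\cup\{v\}$. Let $\mathcal B:=\{B_P:P\in\mathcal P\}$. By Lemma~\ref{lem:main}(a), it suffices to prove $\Phi_{\mathcal B}=c_1+\Lambda_{\mathcal P}$ for small $x$.

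Given a $\mathcal P$-free $M$ on a set $X$, add a large uniformly weighted set $Z$. Take all $k$-sets $e$ with $|e\cap X|=1$ or $e\cap X\in M$. This split $k$-graph is $\mathcal B$-free, so $\Phi_{\mathcal B}\ge c_1+\Lambda_{\mathcal P}$.

Conversely, let $G$ be $\mathcal B$-free with $w(X)=x$. For $z\in Z$, let $N_z$ consist of the sets $e\cap X$, where $e$ is an edge that contains $z$ or lies inside $X$. Let $X_z:=\{u:\{u\}\in N_z\}$ and $r_z:=1-w(X_z)/x$. The members of $N_z$ of size at least two inside $X_z$ form a $\mathcal P$-free mixed hypergraph on $X_z$. Indeed, a homomorphism from $P$ would extend to $B_P$ by sending $v$ to $z$ and the padding to the remaining vertices of witnessing edges.

Draw $k$ independent vertices according to $w$. Exactly $j$ of them lie in $X$ with probability $c_j$. For the sample to be an edge, these $j$ vertices must form a member of $N_z$, where $z$ is the first sampled vertex in $Z$ (if $j=k$, any $z$ will do). Given $z$, they fail to lie inside $X_z$ with probability at most $jr_z$. Averaging over $z$, we get
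$$\lambda(G,w)\le\mathbb E_z\Bigl[c_1(1-r_z)+\Lambda_{\mathcal P}(x)+r_z\sum_{j\ge2}jc_j\Bigr]\le c_1+\Lambda_{\mathcal P}(x)\;,$$
since $\sum_{j\ge2}jc_j=O(x^2)\le c_1$.
\end{proof}

In the proofs of Theorems~\ref{thm:phases} and~\ref{thm:undec} we have $k=3$, and we write
$$\eps:=\frac{c_3}{c_2}=\frac{x}{3(1-x)}\;.$$

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
To \emph{tie} two vertices means to add a new vertex that forms a pair with each of them. This preserves $3$-partiteness. Let $\mathcal P$ consist of the graph $K_3$ and the following two mixed hypergraphs.
\begin{itemize}
\item $P_1$ has a pair $uu'$ and triples $aa'a''$ and $bb'b''$. The vertices $a,a'$ are tied to $u$, and $b,b'$ are tied to $u'$.
\item $P_2$ has a pair $uu'$ and triples $a_1a_2a_3$, $b_1a_2a_3$, $a_1b_2a_3$ and $a_1a_2b_3$. Each $a_i$ is tied to $u$, and each $b_i$ is tied to $u'$.
\end{itemize}
We claim that for small $x$,
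\begin{equation}\label{eq:g}
\Lambda_{\mathcal P}(x)=c_2\,g(\eps)\;,\qquad g(\eps):=\max_{y\in[0,1],\,t\in I}g_t(y)\;,
\end{equation}
where
$$g_t(y):=2y(1-y)+\eps\bigl(3y^2(1-y)+3y^2(2y-1)t-2y^3t^2\bigr)\;.$$

For the lower bound, take large sets $V_1,V_2$ of weights $y,1-y$, and all pairs between them. Let $\Gamma$ be an auxiliary balanced complete $(1/t)$-partite graph on $V_1$ (a complete graph if $t=0$). As triples, take each edge of $\Gamma$ with each vertex of $V_2$, and all triples in $V_1$ that are not triangles of $\Gamma$. This mixed hypergraph is $\mathcal P$-free, and its value tends to $c_2g_t(y)$.

For the upper bound, let $M$ be $\mathcal P$-free and weighted as in Fact~\ref{fact:MS}. We may assume that its value is at least $c_2/2$. As the partial derivatives are equal, every neighbourhood in $M^{(2)}$ has weight at least $1/2-3\eps/2$. By Lemma~\ref{lem:AES}, $M^{(2)}$ is bipartite and any two vertices in one part have a common neighbour. Since $M$ is $P_1$-free, one part $V_1$, of weight $y$ say, contains at least two vertices of every triple. Let $\Gamma$ be the graph of pairs in $V_1$ that form a triple with a vertex of the other part. Since $M$ is $P_2$-free, no triple of $M$ is a triangle of $\Gamma$. With $p$ and $\tau$ computed for the normalized weights on $V_1$, we get
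$$\lambda(M^{(3)},w)\le3y^2(1-y)p+y^3(1-\tau)\;.$$
Lemma~\ref{lem:Bol} now gives \eqref{eq:g}.

Let $(y,t)$ be any maximizer in \eqref{eq:g}. Clearly $y\to1/2$ as $\eps\to0$. On $[0,1/2]$ we have $g_t\le g_0\le g_0(1/2)$, while $g_0'(1/2)>0$. Hence $y>1/2$. The quantity $3(2y-1)t-2yt^2$ is then positive for small $t>0$, so it is positive at the maximizer. That is,
$$0<t<\frac{3(2y-1)}{2y}\;.$$
Thus an optimal $t$ is positive and tends to $0$ with $\eps$. If it were unique throughout an interval $(0,\eps_0)$, it would be continuous there by compactness, and hence constant. So there are arbitrarily small $\eps$ with two maximizers $(y,t)$ and $(y',t')$, where $t\ne t'$.

Suppose that $g$ is differentiable at such an $\eps$. As $g$ is a maximum of affine functions of $\eps$, the two optimal affine functions coincide. Comparing their constant terms gives $y=y'$. Then $y$ is an interior maximum of both $g_t$ and $g_{t'}$, with equal values, so it is a double root of
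$$g_t(y)-g_{t'}(y)=\eps(t-t')\,y^2\bigl((6-2t-2t')y-3\bigr)\;.$$
But this polynomial has no positive double root. Therefore $g$ is not differentiable at arbitrarily small $\eps$, and Theorem~\ref{thm:real} gives the required $F$.
\end{proof}

For Theorem~\ref{thm:undec} we need five distinguishable classes inside $X$, rather than two. We get them by splitting $Z$ in two with the gadget $\Delta$ and using the Ramsey number $R(3,3)=6$.

A \emph{labelled} $3$-graph has a vertex partition $V_1,\dots,V_5$, which homomorphisms must preserve. For a weighting $w$ we write $y_i:=w(V_i)$. Let $y^\circ:=(\frac15,\dots,\frac15)$. Define
$$f_x(y):=\max\Bigl(2c_1\zeta(1-\zeta)+2c_2\zeta\sum_{ij\in C_1}y_iy_j+2c_2(1-\zeta)\sum_{ij\in C_2}y_iy_j\Bigr)\;,$$
where the maximum is over $\zeta\in[0,1]$ and over the decompositions of the complete graph on $\{1,\dots,5\}$ into two $5$-cycles $C_1,C_2$. The optimal $\zeta$ is $\frac12+O(x)$. Each of the two sums is $\frac15+O(\|y-y^\circ\|^2)$, and together they equal $\frac25-\frac12\|y-y^\circ\|^2$. Hence
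\begin{equation}\label{eq:f}
f_x(y)=\frac{c_1}2+\frac{2c_2}5-\frac{c_2}2\bigl(1+O(x)\bigr)\|y-y^\circ\|^2\;.
\end{equation}

\begin{lemma}\label{lem:five}
Let $\mathcal Q$ be a finite nonempty family of labelled $3$-partite $3$-graphs, each having an edge. For every $\sigma$ above a computable bound, one can construct a $3$-partite $3$-graph $F$ such that for small $\beta$ and $x=\sigma\beta$,
$$T_F(\beta)=\sup\bigl(f_x(y)+c_3\lambda(H,w)\bigr)\;.$$
The supremum is over all $\mathcal Q$-free labelled $3$-graphs $H$ and their weightings $w$.
\end{lemma}
\begin{proof}
A \emph{system} $S=(\Gamma_1,\Gamma_2,H)$ consists of two graphs and a $3$-graph on a set $X$. Its \emph{swap} is $(\Gamma_2,\Gamma_1,H)$. Let $G(S)$ be the split $3$-graph with $Z=\{z_1,z_2\}$ whose edges are $uz_1z_2$ for $u\in X$, $e\cup\{z_i\}$ for $e\in\Gamma_i$, and the edges of $H$.

\emph{Forbidding a system.} Suppose that a system $R$ is $3$-coloured, with no colour repeated in a pair or triple, and that each pair of $\Gamma_2$ has a vertex of colour $1$. By adding isolated vertices, assume that all three colours occur. We define a gadget $B_R$ with $X=V(R)$. Its part $Z$ is the sequence
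$$z_{12},\ z_{23},\ z_{11},\ z_{22},\ z_{13}\;,$$
where $z_{ic}$ has colour $c$. Each $u\in X$ forms an edge with every consecutive pair in this sequence that avoids the colour of $u$. Each pair of $\Gamma_i$ forms an edge with $z_{ic}$, where $c$ is the colour missing from the pair. The triples of $R$ are also edges. A homomorphism $B_R\to G(S)$ must send the sequence alternately to $z_1$ and $z_2$. So one exists if and only if $R$ has a homomorphism to $S$ or to its swap.

Let $\mathcal B$ consist of $\Delta$ and the gadgets $B_R$ for the following systems $R$.
\begin{enumerate}
\item[(i)] A pair lying in both $\Gamma_1$ and $\Gamma_2$.
\item[(ii)] A triangle in $\Gamma_1$.
\item[(iii)] One system for each way of assigning a member $Q_\rho\in\mathcal Q$ to every permutation $\rho$ of $\{1,\dots,5\}$. Take the disjoint union of the $Q_\rho$, properly $3$-coloured. Add vertices $a_1,\dots,a_5$ of colour $1$ and $b_1,\dots,b_5$ of colour $2$. Give $a_i$ and $b_i$ \emph{position} $i$, and give the vertices of $V_i(Q_\rho)$ position $\rho(i)$. Join each vertex of colour $1$ to every $b_j$, and each other vertex to every $a_j$, except when the two positions agree. Put such a pair in $\Gamma_1$ if the positions differ by $\pm1$ modulo $5$, and in $\Gamma_2$ otherwise.
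\end{enumerate}
By Lemma~\ref{lem:main}(b), it suffices to show that $\Phi_{\mathcal B}(x)$ equals the stated supremum. If $z_1$ has a fraction $\zeta$ of the weight of $Z$, and $w$ is the normalized weighting of $X$, then the value of $G(S)$ is
\begin{equation}\label{eq:value}
2c_1\zeta(1-\zeta)+c_2\bigl(\zeta\lambda(\Gamma_1,w)+(1-\zeta)\lambda(\Gamma_2,w)\bigr)+c_3\lambda(H,w)\;.
\end{equation}

\emph{Lower bound.} Let $H$ be $\mathcal Q$-free, and fix $C_1,C_2$. Let $\Gamma_1$ join $V_i$ completely to $V_j$ for $ij\in C_1$, and define $\Gamma_2$ from $C_2$ in the same way. We show that $G(S)$ is $\mathcal B$-free. Only (iii) needs an argument. Suppose such a system maps to $S$ or to its swap. For $i\ne i'$, some $b_j$ is joined to one of $a_i,a_{i'}$ in $\Gamma_1$ and to the other in $\Gamma_2$. So the $a_i$ land in five different classes, say $a_{\rho(i)}$ in $V_i$. Then $b_j$ lands in the class of $a_j$, and hence so does every vertex of position $j$. This gives a homomorphism $Q_\rho\to H$, a contradiction.

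\emph{Upper bound.} Let $G$ be $\mathcal B$-free, weighted and reduced as in Fact~\ref{fact:MS} with classes $X$ and $Z$. We may assume that its value is at least $c_1/2+2c_2/5$. Any two vertices of $Z$ lie in a common edge and $\Delta$ is forbidden, so $|Z|\le2$. The edges with at least two vertices in $X$ contribute only $O(x^2)$. Hence $Z=\{z_1,z_2\}$, and the two weights are nearly equal. The partial derivative at $u\in X$ is at least $1$ if $uz_1z_2$ is an edge, and is $O(x)$ otherwise. These derivatives are equal, so all triples $uz_1z_2$ are edges. Thus $G=G(S)$ for a system $S$, and optimizing \eqref{eq:value} gives $\zeta=\frac12+O(x)$.

By (i) and (ii), $\Gamma_1$ and $\Gamma_2$ are edge-disjoint and triangle-free. So $\Gamma:=\Gamma_1\cup\Gamma_2$ is $K_6$-free. By \eqref{eq:value} we have $\lambda(\Gamma,w)\ge\frac45-O(x)$. Equality of the partial derivatives gives the same bound for the weight of every neighbourhood in $\Gamma$. For small $x$, Lemma~\ref{lem:AES} applies with $q=5$ and with $C$ as large as we need.

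In each copy of $K_5$ in $\Gamma$, both $\Gamma_1$ and $\Gamma_2$ induce $5$-cycles. These cycles are determined by their restrictions to any four vertices. We can pass between any two copies of $K_5$ by changing one vertex at a time, going through a third copy that is joined to both across different parts. Moreover, every edge lies in a $K_5$. So we can number the parts in such a way that an edge of $\Gamma$ lies in $\Gamma_1$ exactly when its parts differ by $\pm1$ modulo $5$.

Each permutation $\rho$ gives a labelling of $H$, in which part $\rho(i)$ gets label $i$. Suppose that each of these labellings admits a homomorphism from some $Q_\rho\in\mathcal Q$. By Lemma~\ref{lem:AES} there is a $K_5$ whose $j$th vertex lies in part $j$ and is adjacent to all vertices of the images outside that part. Sending $a_j$ and $b_j$ to this vertex gives a homomorphism from a system (iii), which is impossible. So some labelling of $H$ is $\mathcal Q$-free, and \eqref{eq:value} is at most $f_x(y)+c_3\lambda(H,w)$.
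\end{proof}

It remains to encode the domino problem by labelled $3$-graphs. We set up a quadratic form in which an auxiliary graph is profitable only if its spectral radius is close to $4$. A similar trade-off underlies the examples of R\"odl and Sidorenko~\cite{RS} for multigraph Tur\'an densities. For an earlier undecidability theorem in extremal graph theory, proved by a different reduction, see Hatami and Norine~\cite{HN}.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $\mathcal W$ be a set of $s\times s$ binary arrays, and let $H$ be a labelled $3$-graph. Two vertices of the same class $V_i$, $i\le3$, are \emph{joined} if they are distinct and lie in a common edge. For $1\le i<j\le3$ and $l\in\{4,5\}$, a pair between $V_i$ and $V_j$ has \emph{type} $ij/l$ if it forms an edge with some vertex of $V_l$. A pair may have two types. We name three kinds of walks from $V_1$ to $V_1$ by their sequences of types:
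$$\text{\emph{horizontal}: }12/5,\,12/4;\qquad\text{\emph{vertical}: }13/5,\,13/4;\qquad\text{\emph{test}: }12/4,\,23/4,\,13/4.$$
A vertex $u\in V_1$ \emph{shows $0$} if a test walk leads from $u$ to $u$. It \emph{shows $1$} if a test walk leads from $u$ to a vertex joined to $u$. Consider the following conditions.
\begin{enumerate}
\item[(C1)] No edge lies inside one of $V_1,V_2,V_3$, and no edge meets all three.
\item[(C2)] If $uv$ and $uv'$ have a type in common, then $v$ and $v'$ are not joined.
\item[(C3)] If $v$ is reached from $u$ by a horizontal and then a vertical walk, and $v'$ by a vertical and then a horizontal walk, then $v$ and $v'$ are not joined.
\item[(C4)] No array of $\mathcal W$ is shown by vertices $u_{ij}$, $1\le i,j\le s$, with horizontal walks from $u_{ij}$ to $u_{i+1,j}$ and vertical walks from $u_{ij}$ to $u_{i,j+1}$.
\end{enumerate}
These conditions say that $H$ is $\mathcal Q$-free for a computable finite family $\mathcal Q$. For (C1) we forbid single edges. The other members are obtained from graphs by enlarging each edge with a new vertex of a suitable label. The graphs are a triangle, a $9$-cycle, and a subdivided grid with triangles and $4$-cycles attached at single vertices. They are $3$-colourable, so all members of $\mathcal Q$ are $3$-partite.

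Let $\Psi_{\mathcal W}(x)$ be the supremum in Lemma~\ref{lem:five} for this family. Put $h:=y_4+y_5$ and
$$K(y):=3h^2-2h^3+3\sum_{i\le3}y_i^2(1-y_i)\;,\qquad\Psi(x):=\max_y\bigl(f_x(y)+c_3K(y)\bigr)\;.$$
Call a triple \emph{plain} if it has at least two vertices in $V_4\cup V_5$, or exactly two in one of $V_1,V_2,V_3$. The plain triples satisfy (C1)--(C4), and their value tends to $K(y)$ as the classes grow. Hence $\Psi_{\mathcal W}\ge\Psi$. We prove that for all small $x$, equality holds if $\mathcal W$ is unavoidable and fails otherwise.

\emph{Suppose that $\mathcal W$ is unavoidable.} Let $H$ be $\mathcal Q$-free, with a weighting $w$. By \eqref{eq:f} we may assume that $y=y^\circ+O(\sqrt x)$. It is enough to show that $\lambda(H,w)\le K(y)$. By (C1),
$$\lambda(H,w)\le3h^2-2h^3+6\sum_{i\le3}(1-y_i)\sum_{\substack{uv\subseteq V_i\\ \text{joined}}}w_uw_v+6\sum_{ij/l}y_l\sum_{uv\text{ of type }ij/l}w_uw_v\;.$$
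Keeping $y$ fixed, replace $w$ by a maximizer of the right-hand side as in Fact~\ref{fact:MS}. Let $U$ be its support in $V_1\cup V_2\cup V_3$. Any two vertices of $U$ in the same class are joined. By (C2), the pairs of each type form a matching on $U$. The union of the six matchings is a multigraph of maximum degree at most $4$. Let $A$ be its adjacency matrix.

By compactness there is $s'$ such that every $s'\times s'$ binary array contains a member of $\mathcal W$. Put $r:=4s'+4$. Suppose that all vertices within distance $r$ of some vertex have degree $4$. Choose $u_{11}\in U\cap V_1$ equal or adjacent to that vertex. For $i,j\le s'$, define $u_{i1}$ by successive horizontal walks in $U$, and $u_{ij}$ by successive vertical walks from $u_{i1}$. Two vertices of $U\cap V_1$ that are not joined coincide. So (C3) and induction on $j$ show that a horizontal walk leads from each $u_{ij}$ to $u_{i+1,j}$. Also each $u_{ij}$ shows $0$ or $1$. This contradicts (C4).

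Consequently, at most $4^{r+1}-1$ walks of length $r+1$ start at any vertex. The spectral radius of $A$ is therefore at most $4-\theta$, where $\theta>0$ depends only on $\mathcal W$. Writing $w$ for the vector of weights on $U$, we obtain
\begin{align*}
\lambda(H,w)-K(y)&\le-3\sum_{i\le3}(1-y_i)\sum_{u\in V_i}w_u^2+3\max\{y_4,y_5\}\,w^{\mathsf T}Aw\\
&\le\tfrac35\bigl(-\theta+O(\sqrt x)\bigr)\|w\|^2\le0\;,
\end{align*}
where the left-hand side refers to the original weighting. Thus $\Psi_{\mathcal W}(x)=\Psi(x)$ for small $x$.

\emph{Suppose that some $\omega:\mathbb Z^2\to\{0,1\}$ avoids $\mathcal W$.} Let $y$ attain $\Psi(x)$. By \eqref{eq:f}, $\|y-y^\circ\|=O(x)$. The gradient of $K$ at $y^\circ$ is $\frac1{25}(21,21,21,36,36)$. Its projection to the vectors with sum zero is $d:=\frac1{25}(-6,-6,-6,9,9)$. Within distance $O(x)$ of $y^\circ$ we therefore have
$$\frac{f_x(y)+c_3K(y)}{c_2}=\text{const}-\tfrac12\|y-y^\circ-\eps d\|^2+O(x^3)\;.$$
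Hence the maximizer satisfies
\begin{equation}\label{eq:y}
y=y^\circ+\eps d+O(x^{3/2})\;.
\end{equation}

Let $V_1,V_2,V_3$ be copies of $\{1,\dots,N\}^2\times\mathbb Z_2$, and let $V_4,V_5$ be much larger sets. Spread the weight $y_i$ uniformly on $V_i$. We define a matching for each type, from the class with the smaller index to the other class.
\begin{itemize}
\item Types $12/4$, $13/4$ and $23/5$ match each point to itself.
\item Type $12/5$ matches $(i,j,b)$ to $(i+1,j,b)$ for $i<N$.
\item Type $13/5$ matches $(i,j,b)$ to $(i,j+1,b)$ for $j<N$.
\item Type $23/4$ matches $(i,j,b)$ to $(i,j,b+\omega(i,j))$.
\end{itemize}
Let $H$ consist of the plain triples and of each pair of the matching $ij/l$ together with each vertex of $V_l$. Horizontal and vertical walks are commuting translations, and the vertex $(i,j,b)$ shows only $\omega(i,j)$. So $H$ satisfies (C1)--(C4). As $V_4$ and $V_5$ grow, $\lambda(H,w)$ tends to
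$$K(y)+\frac{J(y)-O(1/N)}{2N^2}\;,\qquad J(y):=6h\sum_{i<j\le3}y_iy_j-3\sum_{i\le3}y_i^2(1-y_i)\;.$$
If $y_1=y_2=y_3=a$, then $J(y)=9a^2(1-5a)$. So \eqref{eq:y} gives $J(y)=\frac{54}{125}\eps+O(x^{3/2})$, which is positive for small $x$. Taking $N$ large in terms of $x$, we get $\Psi_{\mathcal W}(x)>\Psi(x)$.

Finally, let $\mathcal W'$ consist of both $1\times1$ arrays, so that $\mathcal W'$ is unavoidable. Apply Lemma~\ref{lem:five} to the families for $\mathcal W$ and $\mathcal W'$, with the same $\sigma$. This produces $3$-partite $3$-graphs $F$ and $F'$ such that $T_F=T_{F'}$ on some interval $(0,\beta_0)$ if and only if $\mathcal W$ is unavoidable. Lemma~\ref{lem:Berger} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Write $\kappa:=\kappa(F)$ and $m:=v(F)$, and note that $\pi_{m-1}=0$.

For the lower bound, choose $s$ with $s\pi_{s-1}=\kappa$. Take a set $X$ of $s\ell-1$ vertices. On the remaining vertices take a $(k-1)$-graph $L$ of density at least $\pi_{s-1}$ that contains no $L_S$ with $|S|<s$. Use the edges $e\cup\{u\}$ with $e\in L$ and $u\in X$. Every copy of $F$ meets $X$ in a crosscut whose link lies in $L$, and so in at least $s$ vertices. There are thus no $\ell$ disjoint copies. The number of edges is at least $(\kappa-\gamma)\ell D$.

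For the upper bound, let $G$ have no $\ell$ disjoint copies of $F$, and put $\eta:=\gamma/(4m)$. Let $X$ be the set of vertices of degree at least $\eta D$. As in the proof of Lemma~\ref{lem:main}, we have $|X|<m\ell+C$. Put $u\in X$ into $X_s$ if $s\ge1$ is least with $\deg(u)\ge(\pi_s+\eta)D$. Then $s<m$, and
$$\deg(u)\le(\pi_{s-1}+\eta)D\le(\kappa/s+\eta)D\;.$$
Lemma~\ref{lem:greedy} produces disjoint copies of $F$, each meeting $X$ in at most $s$ vertices of a single $X_s$, until fewer than $C$ vertices of each $X_s$ remain. Hence $\sum_s|X_s|/s\le\ell+mC$. A maximal family of disjoint copies of $F$ in $G-X$ covers fewer than $m\ell$ vertices, each of degree below $\eta D$. The rest of $G-X$ contains no copy of $F$. Altogether,
$$e(G)\le\kappa(\ell+mC)D+\eta(2m\ell+C)D+\ex(n,F)\le(\kappa+\gamma)\ell D+\ex(n,F)\;,$$
provided that $\ell_0$ is large.
\end{proof}

\end{document}
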